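\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{redr}{Reduction Rule}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\surp}{\operatorname{surp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\task}[3]{\begin{center}\framebox{\begin{minipage}{5.3in}
\textsc{#1}\\ \emph{Input}: #2\\ \emph{Output}: #3
\end{minipage}}\end{center}}

\title{A Polynomial Kernel for Satisfiability\\ Parameterized by Maximum Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
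\maketitle

\begin{abstract}
The maximum deficiency of a CNF formula is the number $k$ of clauses left uncovered by a maximum matching between clauses and variables. More than twenty years ago, Szeider proved that {\sc Sat} is fixed-parameter tractable in $k$ [JCSS 2004], but whether it has a polynomial kernel has remained open. We give a randomized polynomial kernel with one-sided error. Its output has $\OO(k^{11})$ variables and clauses, and the input may have clauses of any length. In contrast, if one clause is allowed to be falsified, then there is no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}

Parameterized Complexity measures the difficulty of an instance by its size together with a second number $k$, the {\em parameter}. A problem is {\em fixed-parameter tractable (FPT)} when some algorithm solves it in polynomial time up to a factor that depends on $k$ alone. A stronger demand is that efficient preprocessing should remove the dependence on the input size altogether. A {\em polynomial kernel} is a polynomial-time algorithm that replaces each instance by an equivalent one of size $k^{\OO(1)}$. If the new instance may belong to another problem, one speaks of a {\em polynomial compression}, and if equivalence may fail with bounded probability, the algorithm is called {\em randomized}. We refer to \cite{FLSZ} for background.

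For {\sc Sat}, the problem of deciding whether a CNF formula is satisfiable, most results on kernels are negative. Fortnow and Santhanam \cite{FS} showed that it has no polynomial compression in the number of variables unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The same then holds for every parameter that is bounded by the number of variables. This includes the treewidth of the primal or incidence graph and the size of a backdoor set; see \cite{SzeiderLimits}.

One classical parameter escapes this argument, and it comes from matching theory. If each clause of a formula $F$ can be given a variable of its own, then $F$ is satisfiable. In general, a maximum matching between clauses and variables guarantees that a certain number $\nu(F)$ of clauses can be satisfied. The distance $\delta^*(F)=|F|-\nu(F)$ from this guarantee is the {\em maximum deficiency} of $F$ \cite{FvG,Kullmann00}. Aharoni and Linial \cite{AL} showed that a minimal unsatisfiable formula has more clauses than variables, and for such a formula the difference equals $\delta^*(F)$. Note that formulas of maximum deficiency $1$ can already be arbitrarily large.

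The algorithmic side of this parameter has a long history. Kleine B\"uning \cite{KB} conjectured that minimal unsatisfiable formulas with $n$ variables and $n+k$ clauses can be recognized in polynomial time for fixed $k$. This was proved by Kullmann and by Fleischner and Szeider \cite{Kullmann00,FKS}. Szeider \cite{Szeider04} then showed that {\sc Sat} can be solved in time $\OO(2^kn^3)$, where $k=\delta^*(F)$. Much less is known about preprocessing. Several reduction rules are available \cite{Kullmann03,Szeider04,CGJRSY}, but already for $k=2$ they leave formulas of unbounded size untouched. We know of no published kernel beyond the generic one that follows from fixed-parameter tractability.

Neighboring problems point in opposite directions. Crowston et al.~\cite{CGJRSY} considered the task of satisfying $\nu(F)+k$ clauses, which includes our problem as the case $\nu(F)+k=|F|$. They proved that it is FPT, but has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. For {\sc Vertex Cover} above the size of a maximum matching, however, Kratsch and Wahlstr\"om \cite{KW} obtained a randomized polynomial kernel.

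\medskip
\noindent
{\bf Our Results and Methods.} We show that {\sc Sat} parameterized by $k=\delta^*(F)$ has a randomized polynomial kernel (Theorem~\ref{thm:main}). The output has $\OO(k^{11}\log(1/\varepsilon))$ variables and clauses. An unsatisfiable input always yields an unsatisfiable output, and a satisfiable input yields a satisfiable output with probability at least $1-\varepsilon$. We also show that the result does not extend to the problem of satisfying all clauses but one (Theorem~\ref{thm:lower}).

After standard reductions, assigning a value to any variable lowers the maximum deficiency; this is the basis of Szeider's branching algorithm. We can therefore afford $k$ guesses, provided that each is wrong with probability $\OO(1/k)$. We prove that a large formula either allows such a guess, or contains a long chain of implications that is almost cut off from the other clauses in which its variables occur. In the second case we find an occurrence of a literal that can be deleted.

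To find this occurrence, we represent clauses by generic vectors whose dimension is the excess of clauses over a matching, and look for linear dependencies among tensor products of two such vectors. This way of detecting redundancy is due to Lov\'asz \cite{Lovasz}. It was made algorithmic by Marx \cite{Marx}, and was used for preprocessing above a matching by Kratsch and Wahlstr\"om \cite{KW} and by Meesum, Panolan, Saurabh and Zehavi \cite{MPSZ}. Our vectors represent the dual of a transversal matroid, and the use of transversal matroids for {\sc Sat} goes back to Kullmann~\cite{Kullmann00}.

\section{Preliminaries}

A {\em clause} is a set of literals on distinct variables, and a {\em formula} is a finite multiset of clauses. If an operation produces a set containing two complementary literals, we discard that set. We write $|F|$ for the number of clauses of $F$, and $\var(F)$ for the set of variables that occur in it. For $V\subseteq\var(F)$, we let $F_V$ consist of the clauses that contain a variable of $V$. For a literal $\ell$, the formula $F[\ell]$ is obtained by deleting the clauses that contain $\ell$, and deleting $\neg\ell$ from the others. A formula is {\em minimal unsatisfiable} if it is unsatisfiable and becomes satisfiable when any one clause is deleted.

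Let $F$ be satisfiable. A literal is {\em feasible} if it is true in some satisfying assignment, and {\em forced} if it is true in all of them. A variable is {\em frozen} if one of its two literals is forced.

Paths and cycles in digraphs are directed and simple. A single vertex counts as a path.

\subsection{Matchings and Deficiency}

A {\em matching} of $F$ is a matching in the bipartite graph that joins each clause to its variables. We let $\delta^*(F)$ be the smallest number of clauses left uncovered by a matching. By Hall's theorem, it equals the maximum of $|F'|-|\var(F')|$ over all $F'\subseteq F$. In particular, deleting clauses does not increase it.

\begin{proposition}[\cite{Szeider04}]\label{prop:fpt}
The satisfiability of a formula $F$ can be decided in time $2^{\delta^*(F)}$ times a polynomial in the size of $F$.
\end{proposition}

If $\var(F)\neq\emptyset$, the {\em surplus} $\surp(F)$ is the minimum of $|F_V|-|V|$ over all non-empty $V\subseteq\var(F)$. This function of $V$ is submodular, so a set attaining the surplus can be found in polynomial time. The lemmata in this subsection are known \cite{AL,Kullmann03,Szeider04,CGJRSY}. We prove them in the form in which we use them.

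\begin{lemma}\label{lem:hall}
If $\surp(F)\geq j\geq 0$, then for any $j$ clauses there is a matching that covers $\var(F)$ and avoids these clauses. If $\surp(F)\leq 0$ and $V$ attains the surplus, then some assignment to $V$ satisfies $F_V$.
\end{lemma}
\begin{proof}
The first statement follows from Hall's theorem. For the second, it suffices to match $F_V$ into $V$. If this is impossible, then some $X\subseteq F_V$ has $|V\cap\var(X)|<|X|$. The set $V'=V\setminus\var(X)$ is non-empty, because $|X|\leq|F_V|\leq|V|$. Since $F_{V'}\subseteq F_V\setminus X$, we get $|F_{V'}|-|V'|<|F_V|-|V|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tarsi}
If $X$ is minimal unsatisfiable and $C\in X$, then some matching of $X$ covers $\var(X)$ and avoids $C$.
\end{lemma}
\begin{proof}
We may assume that $\var(X)\neq\emptyset$. Suppose that $\surp(X)\leq0$, and let $V$ attain it. We can satisfy $X_V$ using $V$, and by minimality we can satisfy $X\setminus X_V$ using the other variables. This is impossible, so $\surp(X)\geq1$ and Lemma~\ref{lem:hall} applies.
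\end{proof}

\begin{definition}
A formula $F$ is {\em reduced} if it is non-empty, it has no empty clause, $\surp(F)\geq2$, and each of the two literals of every variable occurs in at least two clauses.
\end{definition}

A reduced formula with $n$ variables has exactly $n+\delta^*(F)$ clauses.

\begin{lemma}\label{lem:reduce}
Given $F$, in polynomial time we can either decide its satisfiability or compute an equisatisfiable reduced formula $F'$ with $\delta^*(F')\leq\delta^*(F)$ and $|F'|\leq|F|$. Moreover, either $F'=F$ or $F'$ has fewer variables than $F$.
\end{lemma}
\begin{proof}
The answer is immediate if $F$ is empty or has an empty clause. Otherwise, let $V$ attain the surplus. We repeat the following steps, each of which removes a variable.

If $\surp(F)\leq0$, we delete $F_V$. This is correct by Lemma~\ref{lem:hall}.

If $\surp(F)=1$, then $V$ can be matched onto $F_V\setminus\{C\}$ for every $C\in F_V$. Hence Proposition~\ref{prop:fpt}, with maximum deficiency $1$, tells us whether an assignment to $V$ alone satisfies $F_V$. If so, we delete $F_V$. If not, an assignment to the other variables extends to one satisfying $F_V$ exactly when it already satisfies some clause of $F_V$. We then replace $F_V$ by the single clause $C^*$ formed by all its literals on variables outside $V$. In a matching that covers $\var(F)$, exactly one clause of $F_V$ is not matched into $V$. The clause $C^*$ can take its place, so $\delta^*$ does not grow.

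Finally, suppose that $\surp(F)\geq2$ and that a literal $\ell$ occurs at most once. If it does not occur, we delete the clauses containing $\neg\ell$. If it occurs in $C$, we delete $C$ and replace each clause containing $\neg\ell$ by its resolvent with $C$. This is Davis--Putnam elimination, and it preserves satisfiability in both directions. Take a matching that covers $\var(F)$ and avoids $C$. The step removes the uncovered clause $C$, and only the partner of the eliminated variable becomes uncovered. Again, $\delta^*$ does not grow.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $F$ be reduced. Then $\delta^*(F[\ell])\leq\delta^*(F)-1$ for every literal $\ell$ on $\var(F)$. Deleting one literal from one clause of $F$ leaves $\delta^*$ unchanged.
\end{lemma}
\begin{proof}
Take a matching that covers $\var(F)$ and avoids two clauses containing $\ell$. In $F[\ell]$, these two uncovered clauses disappear and at most one clause loses its partner. For the second claim, take a matching that covers $\var(F)$ and avoids the modified clause.
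\end{proof}

\section{Kernelization}

Throughout this section, $k$ is the maximum deficiency of the {\em original} input. It stays fixed while the formula changes, and by Proposition~\ref{prop:fpt} we may assume that $k\geq2$. We set
\[
t=100k^2,\qquad r=k+t,\qquad L=\bigl((3k+1)r^2+1\bigr)(r+1),\qquad n_0=2t^2L .
\]
Thus $L=\OO(k^7)$ and $n_0=\OO(k^{11})$. By Lemma~\ref{lem:reduce}, we only need to make progress on a reduced formula $F$ with $\delta^*(F)\leq k$ and more than $n_0$ variables. We do so in two steps.

\begin{enumerate}
\item We either find a long chain of implications of a special kind, which we call an {\em isolated block}, or sample a literal that is very likely to be feasible. Setting this literal to true lowers $\delta^*$. This is the subject of Section~\ref{sec:deficiency}.
\item Given an isolated block, we find an occurrence of one of its variables that can be deleted. This is the subject of Section~\ref{sec:occurrence}.
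\end{enumerate}

Both steps rely on satisfying assignments that change their value only a few times along a given chain. We construct these first.

\subsection{Digraphs and Witnesses}

Let $F$ be reduced with $\delta^*(F)\leq k$. Fix a matching that covers $\var(F)$, and let $C_v$ be the clause matched to $v$. By exchanging $v$ and $\neg v$ where necessary, we assume that $C_v$ contains the positive literal $v$. The at most $k$ uncovered clauses are called {\em roots}.

\begin{definition}
The digraph $G$ has vertex set $\var(F)$, and an arc $(u,v)$ whenever $u\neq v$ and $v$ occurs in $C_u$. Its spanning subgraph $D$ consists of the arcs $(u,v)$ with $\neg v\in C_u$.
\end{definition}

\begin{definition}
A {\em witness} is a pair $(\sigma,\varphi)$, where $\sigma$ is an assignment and $\varphi:F\to\var(F)$, such that every clause $C$ contains a literal on $\varphi(C)$ that is true under $\sigma$. We say that $C$ {\em picks} $\varphi(C)$.
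\end{definition}

It is known that a satisfiable formula has a satisfying assignment that comes from a matching except on few variables \cite{FKS}. We need a version that also respects a prescribed path, or prescribed cycles, of $D$.

\begin{lemma}\label{lem:witness}
Suppose that $F$ is satisfiable. Let $\W$ be a path of $D$ or a family of vertex-disjoint cycles of $D$, and let $v^+$ denote the successor of $v$ on $\W$, if there is one. There is a witness $(\sigma,\varphi)$ with the following properties, where $S=\sigma^{-1}(0)$.
\begin{enumerate}
\item[(a)] At most $k$ arcs $(v,v^+)$ have $v\notin S$ and $v^+\in S$. In particular, if $\W$ is a path, then $\sigma$ changes its value at most $2k+1\leq 3k$ times along it.
\item[(b)] If $v\notin S$, then $\varphi(C_v)=v$. If $v,v^+\in S$, then $\varphi(C_v)=v^+$.
\item[(c)] The set $Z$ of variables that are not picked exactly once has size at most $4k$.
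\item[(d)] If $\W$ is a family of cycles, then $S\setminus V(\W)$ is covered by at most $2k$ paths of $D-V(\W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a witness, the {\em walk from a clause $C$} is the sequence $v_1=\varphi(C)$, $v_2=\varphi(C_{v_1})$, $v_3=\varphi(C_{v_2})$, and so on. It ends at its first true variable, if there is one. Consecutive false variables of a walk are joined by an arc of $D$.

For a set $S_0$ of false variables, we {\em trim} the witness to $S_0$ as follows. A false variable stays false if it belongs to $S_0$, or lies on the walk from a root or from some $C_v$ with $v\in S_0$. Every other variable $v$ is set to true and is picked by $C_v$. All remaining clauses keep their picks. The result is a witness: a pick that was kept is either true before and after, or is a false variable on one of these walks.

Take any witness and trim it to $\emptyset$. Let $S_1$ be the resulting set of false variables, and let $Q$ be the set of true variables in which the walks from the roots end. Then $|Q|\leq k$. The roots and the clauses $C_v$ with $v\in S_1$ pick only variables of $S_1\cup Q$.

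Next, as long as there is a true variable $v\notin Q$ whose successor $v^+$ is false, set $v$ to false. Let $S_2$ be the final set of false variables, and let $C_v$ pick $v^+$ whenever $v,v^+\in S_2$. This changes the pick of $C_v$ for every $v\in S_2\setminus S_1$. The variables in $S_1\cup Q$ have kept their values, so we again have a witness. It satisfies (a), since the tail of each arc counted there lies in $Q$, and it satisfies (b).

Finally, trim this witness to $S_2\cap V(\W)$, and call the result $(\sigma,\varphi)$. No value on $\W$ changes, so (a) and (b) continue to hold.

A variable that is never picked must be a false vertex of $\W$ without a false predecessor on $\W$. By (a), there are at most $k+1$ of these. Since $\sum_v(|\varphi^{-1}(v)|-1)=\delta^*(F)\leq k$, at most $2k+1$ variables are picked more than once. Hence $|Z|\leq 3k+2\leq4k$, which proves (c).

For (d), note that on a cycle the number of arcs that leave $S$ equals the number that enter it. So at most $k$ vertices $v\in S\cap V(\W)$ have $v^+\notin S$, and by (b) a walk can leave $V(\W)$ only at such a vertex. Consider the walks from these clauses $C_v$ and from the roots. Stop each one just before it reaches $V(\W)$, reaches a true variable, or repeats a variable. This gives at most $2k$ paths of $D-V(\W)$, and they cover $S\setminus V(\W)$.
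\end{proof}

Fix a witness as in Lemma~\ref{lem:witness}. For $v\notin Z$, let $K_v$ be the unique clause that picks $v$. Let $H$ be the digraph on $\var(F)\setminus Z$ with an arc $(u,v)$ whenever $u\neq v$ and $v$ occurs in $K_u$. The algorithm knows $G$ and $D$, whereas $H$ is used only in the analysis.

\begin{lemma}\label{lem:flip}
Let $\pi$ be a path in $H$ from a frozen variable to a variable $u$. If $K_u$ contains a literal on a variable $y\neq u$ that is true under $\sigma$, then $y$ lies on $\pi$.
\end{lemma}
\begin{proof}
Let $\pi=(v_0,\dots,v_s)$, suppose that $y$ is not on $\pi$, and put $v_{s+1}=y$. Let $i$ be the least index such that the literal on $v_{i+1}$ in $K_{v_i}$ is true under $\sigma$. Flip the values of $v_0,\dots,v_i$. For $j<i$, the clause $K_{v_j}$ is now satisfied by $v_{j+1}$, which was flipped. The clause $K_{v_i}$ is satisfied by $v_{i+1}$, which was not. Every other clause picks a variable that was not flipped. We have found a satisfying assignment with the other value of $v_0$, although $v_0$ is frozen.
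\end{proof}

Let $R$ be the set of vertices of $H$ that are reachable in $H$ from a frozen variable, and let $R^*=R\cup Z$. Then $R^*$ contains all frozen variables. The next lemma shows that $R^*$ is almost closed in $G$ as well.

\begin{lemma}\label{lem:exit}
There is a set $E$ of at most $5k$ variables such that every arc of $G$ that leaves $R^*$ has its tail in $E$.
\end{lemma}
\begin{proof}
Let $X=\{K_v:v\in R\}$. Then $|X|=|R|$ and $\var(X)\subseteq R^*$. Hence the set $E=\{v\in R^*:C_v\notin X\}$ contains the tail of every arc that leaves $R^*$. At least $|R|-k$ clauses of $X$ are not roots, and each of them is $C_v$ for some $v\in\var(X)\subseteq R^*$. Thus $|E|\leq|R^*|-(|R|-k)=|Z|+k\leq5k$.
\end{proof}

\subsection{Deficiency Reduction}\label{sec:deficiency}

We begin with the structure that prevents us from guessing.

\begin{definition}
A {\em block} is a path $I=(w_1,\dots,w_L)$ of $D$. Its {\em links} are the clauses $C_{w_1},\dots,C_{w_{L-1}}$; thus the link $C_{w_i}$ contains $w_i$ and $\neg w_{i+1}$. Any further literal of a link on a variable of $I$ is a {\em chord}.

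Let $\Out(I)$ be the set of variables outside $I$ that occur in a link. Let $\In(I)$ be the set of variables $v$ outside $I$ such that $C_v$ contains a variable of $I$. An {\em ear} of $I$ is a path in $G-I$ from $\Out(I)$ to $\In(I)$. The block is {\em isolated} if it has no chord and does not have $t$ vertex-disjoint ears.
\end{definition}

A maximum flow computation decides whether a block is isolated. The goal of this subsection is an algorithm for the following task.

\task{Deficiency Reduction}
{A reduced formula $F$ with $\delta^*(F)\leq k$ and more than $n_0$ variables.}
{Either an isolated block, or a random literal which, if $F$ is satisfiable, is feasible with probability at least $1-\frac1{4k}$.}

We call a random literal with this property a {\em good guess}. The main case is that of a long path.

\begin{lemma}\label{lem:path}
Let $\W$ be a path of $D$ on $tL$ vertices, divided into $t$ consecutive blocks. If none of them is isolated, then we can sample a good guess in polynomial time.
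\end{lemma}
\begin{proof}
Choose one of the $t$ blocks uniformly at random, say $I=(w_1,\dots,w_L)$.
\begin{itemize}
\item If $I$ has a chord, fix one, and let $C_{w_i}$ be its link. Output $\neg w_i$ if the chord is a positive literal, and output $w_{i+1}$ otherwise.
\item If $I$ has no chord, fix $t$ vertex-disjoint ears. For each of them, fix a literal on its first vertex that occurs in a link, and call it the {\em label} of the ear. Choose one of the ears uniformly at random, and output the negation of its label.
\end{itemize}

Suppose that $F$ is satisfiable. Apply Lemma~\ref{lem:witness} to $\W$, and define $H$, $R$, $R^*$ and $E$ as above. Call a block $I$ {\em clean} if $\sigma$ is constant on $I$, $I\cap Z=\emptyset$, and $I$ is either contained in $R^*$ or disjoint from it. By Lemma~\ref{lem:exit}, the path $\W$ leaves $R^*$ at most $5k$ times, so it enters $R^*$ at most $5k+1$ times. Hence at most $3k+4k+11k=18k$ blocks are not clean.

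Let $I$ be clean. By Lemma~\ref{lem:witness}(b), for all $i<L$ we have
\begin{equation}\label{eq:links}
C_{w_i}=K_{w_i}\ \text{ if $\sigma=1$ on $I$},\qquad
C_{w_i}=K_{w_{i+1}}\ \text{ if $\sigma=0$ on $I$}.
\end{equation}
In particular, either $I$ or its reverse is a path of $H$. We distinguish three cases.

\paragraph*{Case 1: $I$ has a chord.}
If the output is true under $\sigma$, it is feasible. Otherwise, either the chord is positive and $\sigma=1$ on $I$, or the chord is negative and $\sigma=0$ on $I$. In both situations the chord is true under $\sigma$, and by \eqref{eq:links} it lies in $K_u$, where $u$ is the variable of the output. Lemma~\ref{lem:flip}, applied to the path $(u)$, shows that $u$ is not frozen. So the output is feasible.

\paragraph*{Case 2: $I$ has no chord and $I\cap R^*=\emptyset$.}
The output is infeasible exactly when the label of the chosen ear is forced. An ear with a forced label starts in $R^*$, and its last vertex has an arc into $I$. It therefore contains a vertex of $E$. Since the ears are disjoint, at most $5k$ of them have a forced label.

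\paragraph*{Case 3: $I$ has no chord and $I\subseteq R$.}
We claim that at most one ear has a forced label. Suppose that there are two forced labels, on distinct variables $y,y'\notin I$. By \eqref{eq:links}, they occur in links $K_a$ and $K_{a'}$, respectively, with $a,a'\in I$. By symmetry, we may assume that $a'$ is reachable from $a$ in $H[I]$.

Since $a\in R$, there is a shortest path $\pi$ in $H$ from a frozen variable to $a$. Only its first vertex is frozen. Forced literals are true under $\sigma$, so Lemma~\ref{lem:flip} shows that $y$ lies on $\pi$. As $y$ is frozen, $\pi$ starts at $y$. Now $H$ has a path from $y$ to $a'$ that uses only vertices of $\pi$ and $I$. By Lemma~\ref{lem:flip}, this path contains $y'$. As $y'\notin I$, we have found a second frozen vertex on $\pi$, a contradiction.

\medskip
Altogether, the output is infeasible with probability at most $18k/t+5k/t\leq\frac1{4k}$.
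\end{proof}

\begin{lemma}\label{lem:guess}
{\sc Deficiency Reduction} can be solved in polynomial time. Which of the two kinds of output is produced does not depend on the random choices.
\end{lemma}
\begin{proof}
Greedily compute a maximal family $\W$ of vertex-disjoint cycles of $D$. The digraph $D-V(\W)$ is acyclic, so we can also compute a longest path in it. If this path or a cycle of $\W$ has at least $tL$ vertices, we obtain a path of $D$ on $tL$ vertices and divide it into $t$ blocks. We output one of them if it is isolated, and otherwise we apply Lemma~\ref{lem:path}.

From now on, the cycles of $\W$ and the paths of $D-V(\W)$ have fewer than $tL$ vertices each. For the analysis, assume that $F$ is satisfiable and apply Lemma~\ref{lem:witness} to $\W$.

Suppose that $\W$ has at least $t$ cycles. Choose one uniformly at random, and output $\neg v$ for any vertex $v$ on it. By (a) and (c), all but $5k$ of the cycles avoid $Z$ and have a constant value under $\sigma$. Consider such a cycle. If the value is $0$, the output is feasible. If it is $1$, set all variables of the cycle to $0$. The only clauses that pick these variables are the clauses $C_u$ with $u$ on the cycle, and each of them is now satisfied by $\neg u^+$. So the output is infeasible with probability at most $5k/t$.

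Suppose that $\W$ has fewer than $t$ cycles. Then $|V(\W)|\leq t^2L$, so at least $t^2L$ variables lie outside $V(\W)$. Choose one of them uniformly at random, and output its positive literal. By (d), at most $2ktL$ of these variables are false under $\sigma$. So the output is infeasible with probability at most $2k/t$. Both bounds are below $\frac1{4k}$.
\end{proof}

\begin{redr}[Guessing]\label{rr:guess}
If Lemma~\ref{lem:guess} returns a literal $\ell$, replace $F$ by $F[\ell]$.
\end{redr}

\subsection{Occurrence Reduction}\label{sec:occurrence}

We turn to the other outcome of Lemma~\ref{lem:guess}.

\task{Occurrence Reduction}
{A reduced formula $F$ with $\delta^*(F)\leq k$, and an isolated block $I=(w_1,\dots,w_L)$.}
{An equisatisfiable formula obtained by deleting one literal from one clause.}

We first split the formula. By Menger's theorem, we can compute a set $Y$ of at most $t-1$ variables outside $I$ that meets every ear. Let $A$ be the set of vertices reachable from $\Out(I)\setminus Y$ in $G-(I\cup Y)$, and let $U=\var(F)\setminus(I\cup Y\cup A)$. Let $F_1$ consist of the links of $I$ and the clauses $C_v$ with $v\in A$, and let $F_2=F\setminus F_1$.

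\begin{observation}\label{obs:split}
The following statements hold.
\begin{enumerate}
\item[(a)] No variable of $U$ occurs in $F_1$.
\item[(b)] The only occurrences of variables of $I$ in $F_1$ are $w_i$ and $\neg w_{i+1}$ in $C_{w_i}$, for $i<L$.
\item[(c)] The set $U$ can be matched into $F_2$, and $|F_2|\leq|U|+r$.
\item[(d)] Every $w\in I$ occurs positively in some clause of $F_2$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) follows from the definition of $A$. Part (b) holds because $I$ has no chord and $A\cap\In(I)=\emptyset$. For (c), note that $F_2$ consists of the roots, the clause $C_{w_L}$, and the clauses $C_v$ with $v\in Y\cup U$. Hence $|F_2|\leq k+1+(t-1)+|U|$. For (d), the literal $w$ occurs at least twice in $F$, and by (b) at most once in $F_1$.
\end{proof}

For every $w\in I$, fix a clause $P_w\in F_2$ that contains the literal $w$. Call $X\subseteq F_2$ a {\em core} if deleting from its clauses all literals on variables outside $U$ leaves a minimal unsatisfiable formula. Although $F_2$ may be large, its cores can be detected in dimension $r$.

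\begin{lemma}\label{lem:vectors}
Given $0<\eta<1$, in time polynomial in the size of $F$ and $\log(1/\eta)$ we can compute vectors $x_C\in\QQ^r$, for $C\in F_2$, such that the following holds with probability at least $1-\eta$:
\begin{equation}\label{eq:core}
x_C\notin\spn\{x_{C'}:C'\in F_2\setminus X\}\qquad\text{for every core $X$ and every $C\in X$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $m=|F_2|$, and let $M$ be a matrix with rows indexed by $F_2$ and columns indexed by $U$. If $v$ occurs in $C$, choose $M[C,v]$ independently and uniformly from $\{1,\dots,\lceil m2^m/\eta\rceil\}$. Otherwise, set $M[C,v]=0$. A set of rows that can be matched into $U$ has a maximal minor that is a non-zero polynomial of degree at most $m$ in the random entries. By the Schwartz--Zippel lemma and a union bound, with probability at least $1-\eta$ all such sets of rows are linearly independent. Assume that this is the case.

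By Observation~\ref{obs:split}(c), the space $\{z\in\QQ^{F_2}:z^TM=0\}$ has dimension at most $r$. Compute a matrix with $r$ rows that span this space, and let $x_C$ be its column indexed by $C$. (If the dimension turns out to be larger, the random choice has failed, and we return zero vectors.)

Let $X$ be a core, let $C\in X$, and put $U'=U\cap\var(X)$. By Lemma~\ref{lem:tarsi}, the set $U'$ can be matched into $X\setminus\{C\}$. So the rows of $M$ indexed by $X\setminus\{C\}$ span all vectors supported on $U'$, including row $C$. Hence there is a vector $z$ supported on $X$ with $z^TM=0$ and $z_C\neq0$. By construction, some linear functional $f$ on $\QQ^r$ satisfies $f(x_{C'})=z_{C'}$ for all $C'\in F_2$. This proves \eqref{eq:core}.
\end{proof}

Divide $I$ into $(3k+1)r^2+1$ {\em windows}, each consisting of $r+1$ consecutive vertices. To a window $J$ we assign the subspace
\[
T_J=\spn\{x_C\otimes x_{C'}: C,C'\in F_2,\ w\in C \text{ and } \neg w'\in C' \text{ for some } w,w'\in J\}
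\]
of $\QQ^r\otimes\QQ^r$. We now mark windows in $3k+1$ rounds. In each round, we mark at most $r^2$ unmarked windows whose subspaces together span the subspaces of all currently unmarked windows. A greedy choice achieves this, as the ambient dimension is $r^2$.

At the end, some window $J=(u_0,\dots,u_r)$, listed in the order of $I$, is still unmarked. The $r+1$ vectors $x_{P_{u_0}},\dots,x_{P_{u_r}}$ are linearly dependent. Taking the first non-zero coefficient of a dependency, we find an index $i$ with
\begin{equation}\label{eq:later}
x_{P_{u_i}}\in\spn\{x_{P_{u_j}}:i<j\leq r\}.
\end{equation}

\begin{redr}[Occurrence Deletion]\label{rr:delete}
If Lemma~\ref{lem:guess} returns an isolated block, compute $J$ and $i$ as above, and delete the literal $u_i$ from the clause $P_{u_i}$.
\end{redr}

\begin{lemma}\label{lem:safe}
If \eqref{eq:core} holds, then Reduction Rule~\ref{rr:delete} produces an equisatisfiable formula.
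\end{lemma}
\begin{proof}
Let $F'$ be the new formula, and write $P=P_{u_i}$. We use the same names for corresponding clauses of $F$ and $F'$. Since $u_i\notin U$, the deletion does not affect the cores. Every assignment that satisfies $F'$ satisfies $F$. Suppose, for a contradiction, that $F$ is satisfiable and $F'$ is not.

By Lemma~\ref{lem:witness}(a), there is a satisfying assignment $\sigma$ of $F$ that changes its value at most $3k$ times along $I$. In $F'$ it falsifies $P$ and no other clause, so $\sigma(u_i)=1$. Let $\sigma'$ be obtained from $\sigma$ by setting $u_{i+1},\dots,u_r$ to $1$. By Observation~\ref{obs:split}(b), the only clauses of $F_1$ in which these variables occur negatively are $C_{u_i},\dots,C_{u_{r-1}}$. Under $\sigma'$, each of them is satisfied by the variable matched to it. Thus both $\sigma$ and $\sigma'$ satisfy $F_1$.

For $\tau\in\{\sigma,\sigma'\}$, let $B_\tau$ consist of the clauses of $F_2$ that, in $F'$, are not satisfied by the values of $\tau$ outside $U$. No assignment to $U$ satisfies all of $B_\tau$. Indeed, by Observation~\ref{obs:split}(a), it would combine with these values of $\tau$ to satisfy $F'$. Hence there are cores $X\subseteq B_\sigma$ and $X'\subseteq B_{\sigma'}$. We establish three facts about them.
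\begin{itemize}
\item $P\in X$. This holds because the values of $\sigma$ on $U$ satisfy every other clause of $B_\sigma$.
\item $P\notin X'$. For $j>i$, the clause $P_{u_j}$ still contains $u_j$ in $F'$, so it lies outside $B_{\sigma'}$. If $P$ belonged to $X'$, then \eqref{eq:later} would contradict \eqref{eq:core}.
\item Some $N\in X'$ contains a negative literal on $J$. To see this, choose $N\in X'$ that is not satisfied by the values of $\sigma$ on $U$. As $N\neq P$, the assignment $\sigma$ satisfies $N$ through a variable outside $U$, whereas $\sigma'$ does not. So $N$ contains $\neg u_j$ for some $j>i$.
\end{itemize}

By \eqref{eq:core}, there is a linear functional $f$ with $f(x_P)\neq0$ and $f(x_C)=0$ for all $C\in F_2\setminus X$. Likewise, there is a linear functional $f'$ with $f'(x_N)\neq0$ and $f'(x_C)=0$ for all $C\in F_2\setminus X'$. Then $f\otimes f'$ is non-zero on the tensor $x_P\otimes x_N\in T_J$.

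Now consider a window $J'\neq J$ on which $\sigma$ is constant. Note that $\sigma'$ agrees with $\sigma$ on $J'$. If the value is $1$, then every clause of $F_2$ with a positive literal on $J'$ lies outside $X$. If it is $0$, then every clause of $F_2$ with a negative literal on $J'$ lies outside $X'$. In either case, $f\otimes f'$ vanishes on $T_{J'}$.

There are $3k+1$ rounds, and $\sigma$ is non-constant on at most $3k$ windows. So in some round, $\sigma$ is constant on each of the windows that were marked. Since $J$ was never marked, the subspaces of these windows together span $T_J$. It follows that $f\otimes f'$ vanishes on $T_J$, a contradiction.
\end{proof}

We can now put the two rules together.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a formula $F$ with $\delta^*(F)=k\geq1$, outputs a formula $F'$ with $\OO(k^{11})$ variables and clauses and with $\delta^*(F')\leq k$. If $F$ is unsatisfiable, then so is $F'$. If $F$ is satisfiable, then $F'$ is satisfiable with probability at least $1/2$.

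Given $0<\varepsilon\leq 1/2$, the probability can be raised to $1-\varepsilon$, with an output that has $\OO(k^{11}\log(1/\varepsilon))$ variables and clauses.
\end{theorem}
\begin{proof}
For $k=1$ we use Proposition~\ref{prop:fpt}. For $k\geq2$ we repeat the following. Apply Lemma~\ref{lem:reduce}. If it decides the instance, output the empty formula or a single empty clause, as appropriate. If the reduced formula has at most $n_0$ variables, output it. Otherwise, compute a matching and the digraphs $G$ and $D$, run Lemma~\ref{lem:guess}, and apply Reduction Rule~\ref{rr:guess} or~\ref{rr:delete}.

By Lemmata~\ref{lem:reduce} and~\ref{lem:drop}, the maximum deficiency never grows, and it drops whenever Reduction Rule~\ref{rr:guess} is applied. So that rule is applied at most $k$ times, and the output has at most $n_0+k$ clauses.

Let the input have $n$ variables and $m$ clauses. Neither number ever grows. Each iteration but the last lowers the number of variables, or keeps it and lowers the number of literal occurrences. Hence there are at most $h=(n+1)(nm+1)$ iterations. We use Lemma~\ref{lem:vectors} with $\eta=\frac1{4h}$, and each iteration takes polynomial time.

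Whatever the random choices are, no step makes an unsatisfiable formula satisfiable. By Lemmata~\ref{lem:guess}, \ref{lem:vectors} and~\ref{lem:safe}, the probability that some step makes a satisfiable formula unsatisfiable is at most $k\cdot\frac1{4k}+h\eta=\frac12$.

For the last statement, run the algorithm $s=\lceil\log_2(1/\varepsilon)\rceil$ times independently, and rename variables so that the outputs share none. Take new variables $z_1,\dots,z_s$, add $\neg z_j$ to every clause of the $j$th output, and add the clause $z_1\vee\dots\vee z_s$. The resulting formula is satisfiable exactly when at least one of the outputs is.
\end{proof}

\subsection{One Falsified Clause}

Let {\sc All-But-One Sat} be the problem of deciding whether some assignment falsifies at most one clause of $F$. It is FPT in $\delta^*(F)$, since we can try each clause and use Proposition~\ref{prop:fpt}. Nevertheless, Theorem~\ref{thm:main} does not extend to it. We use the following criterion.

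\begin{proposition}[\cite{FS,BJK}]\label{prop:or}
Let $\Pi$ be a parameterized problem. Suppose that a polynomial-time algorithm maps any list of $3$-CNF formulas on a common set of $n$ variables to one instance of $\Pi$ with parameter $n^{\OO(1)}$, and that this is a yes-instance exactly when some formula in the list is satisfiable. Then $\Pi$ has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proposition}

Drucker \cite{Drucker} showed that the same conclusion holds for randomized compressions with small constant error.

\begin{theorem}\label{thm:lower}
{\sc All-But-One Sat} parameterized by maximum deficiency has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}
\begin{proof}
Let $\Phi_1,\dots,\Phi_q$ be $3$-CNF formulas on a common set of $n$ variables. Take new variables $z_1,\dots,z_q$, and let $F$ contain the unit clause $\neg z_j$ for every $j$. In addition, for every clause $C$ with at most three literals on the $n$ variables, let $F$ contain two copies of
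\[
C\ \vee\bigvee_{j:\,C\notin\Phi_j}z_j .
\]
Matching the unit clauses to their variables shows that $\delta^*(F)=\OO(n^3)$.

If $\Phi_j$ is satisfiable, extend a satisfying assignment by making $z_j$ true and the other new variables false. Only the clause $\neg z_j$ is falsified. Conversely, suppose that an assignment falsifies at most one clause. It then satisfies all the doubled clauses, and there is an index $j$ such that all new variables other than $z_j$ are false. Hence it satisfies every $C\in\Phi_j$. The claim now follows from Proposition~\ref{prop:or}.
\end{proof}

\section{Conclusion}

We have shown that {\sc Sat} parameterized by maximum deficiency has a randomized kernel with $\OO(k^{11})$ variables and clauses, and that a polynomial kernel is unlikely once a single clause may be falsified. The kernel also applies to the problem from which the parameter arose. To test whether a formula $F$ with $n$ variables and $n+k$ clauses is minimal unsatisfiable, we may reject unless $\delta^*(F)=k$, by Lemma~\ref{lem:tarsi}. It then remains to decide $F$ and each $F\setminus\{C\}$. With high probability, this takes $\OO(|F|\log|F|)$ satisfiability queries, each of size polynomial in $k$.

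We have not tried to optimize the exponent. We also do not know whether minimal unsatisfiability has a polynomial kernel that produces a single instance. Finally, Koana and Kumabe \cite{KK} recently gave a deterministic polynomial kernel for {\sc Odd Cycle Transversal} by replacing random matroid representations. Our algorithm uses randomness in Reduction Rule~\ref{rr:guess} as well as in Lemma~\ref{lem:vectors}, so we end with the following question: Does {\sc Sat} parameterized by maximum deficiency have a deterministic polynomial kernel?

\begin{thebibliography}{99}

\bibitem{AL} R.~Aharoni and N.~Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. {\em J. Combin. Theory Ser. A}, 43:196--204, 1986.

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. {\em SIAM J. Discrete Math.}, 28:277--305, 2014.

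\bibitem{CGJRSY} R.~Crowston, G.~Gutin, M.~Jones, V.~Raman, S.~Saurabh, and A.~Yeo. Fixed-parameter tractability of satisfying beyond the number of variables. {\em Algorithmica}, 68:739--757, 2014. arXiv:1212.0106.

\bibitem{Drucker} A.~Drucker. New limits to classical and quantum instance compression. {\em SIAM J. Comput.}, 44:1443--1479, 2015.

\bibitem{FKS} H.~Fleischner, O.~Kullmann, and S.~Szeider. Polynomial-time recognition of minimal unsatisfiable formulas with fixed clause-variable difference. {\em Theoret. Comput. Sci.}, 289:503--516, 2002.

\bibitem{FLSZ} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi. {\em Kernelization: Theory of Parameterized Preprocessing}. Cambridge University Press, 2019.

\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression and succinct PCPs for NP. {\em J. Comput. System Sci.}, 77:91--106, 2011.

\bibitem{FvG} J.~Franco and A.~Van Gelder. A perspective on certain polynomial-time solvable classes of satisfiability. {\em Discrete Appl. Math.}, 125:177--214, 2003.

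\bibitem{KB} H.~Kleine B\"uning. On subclasses of minimal unsatisfiable formulas. {\em Discrete Appl. Math.}, 107:83--98, 2000.

\bibitem{KK} T.~Koana and S.~Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.

\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. {\em J. ACM}, 67(3), Article 16, 2020.

\bibitem{Kullmann00} O.~Kullmann. An application of matroid theory to the SAT problem. In {\em Proc. 15th IEEE Conference on Computational Complexity}, pages 116--124, 2000.

\bibitem{Kullmann03} O.~Kullmann. Lean clause-sets: Generalizations of minimally unsatisfiable clause-sets. {\em Discrete Appl. Math.}, 130:209--249, 2003.

\bibitem{Lovasz} L.~Lov\'asz. Flats in matroids and geometric graphs. In {\em Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{Marx} D.~Marx. A parameterized view on matroid optimization problems. {\em Theoret. Comput. Sci.}, 410:4471--4479, 2009.

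\bibitem{MPSZ} S.~M. Meesum, F.~Panolan, S.~Saurabh, and M.~Zehavi. Rank vertex cover as a natural problem for algebraic compression. {\em SIAM J. Discrete Math.}, 33:1277--1296, 2019.

\bibitem{Szeider04} S.~Szeider. Minimal unsatisfiable formulas with bounded clause-variable difference are fixed-parameter tractable. {\em J. Comput. System Sci.}, 69:656--674, 2004.

\bibitem{SzeiderLimits} S.~Szeider. Limits of preprocessing. In {\em Proc. 25th AAAI Conference on Artificial Intelligence}, 2011. arXiv:1104.5566.

\end{thebibliography}

\end{document}
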